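\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}

\title{Landau's function for almost all $n$:\\ its shape and its cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(n)$ be the largest order of a permutation of $n$ letters. We give a
deterministic algorithm which always returns the factorization of $g(n)$, and
we prove unconditionally that it runs in time $n^{1/4}(\log n)^{O(1)}$ for
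almost all $n$. Nearly all of this time goes into evaluating a few sums of
powers of primes. The rest costs $O(n^{1/10+\eps})$, and $O(n^\eps)$ under the
generalized Riemann hypothesis. Conversely, any algorithm for $g(n)$ yields one
for the sum of the primes. The proof determines the shape of $g(n)$ for almost
all $n$. Its benefit, augmented by the number of unused letters, is
$n^{47/120+o(1)}$. The least prime not dividing $g(n)$ lies at distance
$n^{1/4+o(1)}$ from its largest prime factor, and the next one lies at distance
$O(n^{1/30+\eps})$. This answers, for almost all $n$, three questions of
Del\'eglise, Nicolas and Zimmermann.
\end{abstract}

\section{Introduction}

\subsection{Known results}

Write $\ell(M)$ for the sum of the prime powers exactly dividing $M$. Landau
\cite{Lan} showed that the largest order of a permutation of $n$ letters is
\[
g(n)=\max\{M:\ell(M)\le n\},
\]
and that $\log g(n)\sim\sqrt{n\log n}$. Sharper estimates are due to Massias,
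Nicolas and Robin \cite{MNR1,MNR2}; for the link with the Riemann hypothesis,
see \cite{DNRH}.

These works compare $g(n)$ with the \emph{superchampion numbers}, the integers
$N$ minimizing $\ell(N)-\rho\log N$ for some $\rho>0$. They are modelled on
Ramanujan's superior highly composite numbers \cite{Ram}. Let $N<N'$ be the
consecutive superchampions with $\ell(N)\le n<\ell(N')$, and let $\rho$ be their
common parameter. The \emph{benefit} of $M$ is
$\mathrm{ben}\,M=\ell(M)-\ell(N)-\rho\log(M/N)\ge0$. The distance from $g(n)$ to
$N$ is controlled by
\begin{equation}\label{bdef}
b(n)=\mathrm{ben}\,g(n)+n-\ell(g(n))=n-\ell(N)-\rho\log(g(n)/N).
\end{equation}
It is known that $b(n)\ll\rho\asymp\sqrt{n/\log n}$ \cite{MNR2}, and
\cite[\S6]{DNZ} indicates that $b(n)=o(\rho)$.

\subsection{The computation of $g(n)$}

Dynamic programming \cite{Nic69} finds $g(n)$ with about $n^{3/2}$ operations on
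large integers; we call this the \emph{basic algorithm}. Del\'eglise, Nicolas
and Zimmermann \cite{DNZ} reached $n=10^{15}$ by searching only among integers
of small benefit. A squarefree analogue is treated in \cite{DNh}. Three of the
questions left open in \cite{DNZ} concern us here.
\begin{enumerate}
\item Can a fast method for $g(n)$ be \emph{proved} to be fast (\S1.5 there)?
\item How large is $b(n)$ (\S1.5 and \S11.1)?
\item Can the least prime not dividing $g(n)$ lie far below the largest prime
factor, while the second such prime stays close to it (\S1.4)?
\end{enumerate}

\subsection{The new results}

Fix $A\ge4$ and a small $\eps>0$; all constants may depend on them. A property
holds for \emph{almost all} $n$ if it fails for $O(T/\log^AT)$ integers
$n\le T$. We write $\tO(F)$ for $O(F\log^Cn)$ with a constant $C$. Time is
counted on a random access machine with words of $O(\log n)$ bits. Put
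\[
\cA_j(n)=\{p: p^j\mid g(n)\},\qquad S_i(y)=\sum_{p\le y}p^i .
\]
Since $g(n)$ has more than $\sqrt n$ digits, we ask for its \emph{compact form}.
This gives, for each non-empty $\cA_j(n)$, its largest element $y_j$ and the
list of the primes below $y_j$ which it omits.

\begin{theorem}\label{thalgo}
There is a deterministic algorithm which returns the compact form of $g(n)$ for
every $n$, and which for almost all $n$ needs only
\begin{enumerate}
\item $\tO(1)$ values $S_i(y)$, with $i\ge0$ and $y,y^i\ll\sqrt{n\log n}$;
\item $O(n^{1/10+\eps})$ further operations.
\end{enumerate}
Under the Riemann hypothesis for Dirichlet $L$-functions (GRH), the same holds
with $O(n^\eps)$ in 2.
\end{theorem}

For fixed $i$, Hirsch, Kessler and Mendlovic \cite[Theorem 4]{HKM} compute
$S_i(y)$ in time $\sqrt y\,(\log y)^{O(1)}$. Using this for $i\le3$, and a sieve
for $i\ge4$, we obtain the following.

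\begin{coro}\label{cor}
Unconditionally, $g(n)$ can be computed in time $\tO(n^{1/4})$ for almost all $n$.
\end{coro}

Any faster method for the sums $S_i$ carries over to $g(n)$. The recent preprint
\cite{Pre} announces subpolynomial bounds for related problems on primes, stated
in terms of auxiliary oracles; we make no use of it. A bound $y^{o(1)}$ for the
$S_i(y)$ would turn Corollary \ref{cor} into $O(n^{1/10+\eps})$, and into
$O(n^\eps)$ under GRH. In the other direction, summing the primes cannot be
avoided.

\begin{theorem}\label{thconv}
Suppose that some algorithm returns the compact form of $g(n)$ in time $O(n^a)$
for almost all $n$. Then a randomized algorithm, running in time
$(y^{2a}+y^{1/4})(\log y)^{O(1)}$, returns $S_1(y)$ with probability $1-o(1)$ for
all but $O(Y/\log^{A-3}Y)$ integers $y\le Y$.
\end{theorem}

The next two theorems answer the second and third questions.

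\begin{theorem}\label{thben}
There is a constant $C$ such that, for almost all $n$,
\[
n^{47/120}(\log n)^{-C}\le b(n)\le n^{47/120}(\log n)^{C}.
\]
\end{theorem}

\begin{theorem}\label{thshape}
Let $\mu_j<\mu_j'$ be the two least primes outside $\cA_j(n)$, and let
$(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=(\frac14,\frac1{12},\frac1{24},\frac1{60})$.
There is a constant $C$ such that, for almost all $n$:
\begin{enumerate}
\item for $j\ge5$, $\cA_j(n)$ is an initial segment of the primes;
\item for $1\le j\le4$,
\[
n^{\gamma_j}(\log n)^{-C}\le y_j-\mu_j\le n^{\gamma_j}(\log n)^{C},
\qquad |y_j-\mu_j'|\ll n^{1/(30j)+\eps}.
\]
\end{enumerate}
Under GRH the last bound can be replaced by $n^\eps$.
\end{theorem}

For instance, the value of $g(10^{15})$ in \cite[\S10]{DNZ} has $y_1=192678917$
and $y_1-\mu_1=13036$.

Our running time is not proved for \emph{every} $n$. The algorithm checks
finitely many conditions which certify its answer, and it reverts to the basic
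algorithm when one of them fails.

\subsection{The method}

We first find the cardinalities of $\cA_1(n),\dots,\cA_4(n)$. This is a problem
about a lattice of dimension $4$, which moves along an analytic curve as $n$
varies. The idea of changing the number of primes of each exponent and appealing
to Diophantine approximation comes from the work of Erd\H os \cite{Erd} and
Nicolas \cite{Nic71} on highly composite numbers. Here it gives the true order
of $b(n)$, thanks to a theorem of Kleinbock and Margulis.

The remaining letters are spent on exchanging primes of $\cA_j$ for larger ones.
An exchange at level $j$ is more profitable than one at level $j-1$, although
only by a relative amount of order $1/\log n$. Hence the levels $4,3,2,1$ are
filled in turn, almost greedily. At each level, convexity forces a single distant
prime to carry nearly the whole exchange. For $j=1$ this was found in
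\cite[\S9]{DNZ}, under a hypothesis checked there numerically. What is left is a
small dynamic program.

\subsection{Plan of the paper}

Section \ref{super} fixes the notation, and Section \ref{lemmas} contains the
analytic tools. Theorem \ref{thben} is proved in Section \ref{benefit}. Section
\ref{level} studies one level. The algorithm is described in Section \ref{algo}
and analysed in Section \ref{time}, which proves Theorems \ref{thalgo} and
\ref{thshape}. Section \ref{conv} proves Theorem \ref{thconv}, and Section
\ref{open} lists two problems.

\section{The superchampion numbers}\label{super}

\subsection{Families}

Put $w_1(t)=t$ and $w_j(t)=t^j-t^{j-1}$ for $j\ge2$. A \emph{family} is a
sequence $(\cA_j)_{j\ge1}$ of finite sets of primes, only finitely many of which
are non-empty. Its \emph{weight} is $\sum_j\sum_{p\in\cA_j}w_j(p)$ and its
\emph{product} is $M=\prod_j\prod_{p\in\cA_j}p$.

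Now $w_j(p)$ is non-decreasing in $j$, and $w_1(p)+\dots+w_a(p)=p^a$. So
$\ell(M)$ is at most the weight, with equality if the sets are nested. Therefore
$g(n)$ is the largest product of a family of weight at most $n$, nested or not,
and $(\cA_j(n))_j$ attains it.

\subsection{Our parameters}

Let $x\ge5$ be an integer and $\rho=x/\log x$. Put $x_1=x$. For $j\ge2$, let
$x_j>1$ be the root of $w_j(t)=\rho\log t$. Then
\[
\beta_j(p)=w_j(p)-\rho\log p
\]
is $\le0$ exactly when $p\le x_j$. Thus $N_x=\prod_j\prod_{p\le x_j}p$ is a
superchampion for $\rho$ (cf.\ \cite[\S4]{DNZ}).

For large $n$, let $x=x(n)$ be the largest integer with $\ell(N_x)\le n$, and let
$r=n-\ell(N_x)$. By the prime number theorem, $x\sim\sqrt{n\log n}$. Let $X$ be
the power of $2$ with $X\le x<2X$, and put $L=\log X$. When $x$ increases by $1$,
each $x_j$ increases by at most $1$, and only $O(L)$ of the $x_j$ exceed $3/2$.
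Hence
\begin{equation}\label{r}
0\le r\ll XL .
\end{equation}
A set of pairs $(x,r)$ is \emph{negligible} if it has $O(X^2L^{-A-1})$ elements
for each $X$. What holds outside a negligible set holds for almost all $n$. By
\eqref{r}, we may discard $O(XL^{-A-2})$ values of $x$.

From now on we take $b(n)=r-\rho\log(g(n)/N_x)$. This differs from \eqref{bdef}
by $O(L^2)$. Indeed, both are values of
$n-\rho\log g(n)-\min_M(\ell(M)-\rho\log M)$ at points between $x/\log x$ and
$(x+1)/\log(x+1)$. There, the slope of this function of $\rho$ is at most
$\log(N_{x+1}/N_x)\ll L^2$ in absolute value.

We shall use the following powers of $X$:
\[
B_0=X^{47/60},\qquad
\begin{array}{c|cccc}
j&1&2&3&4\\ \hline
U_j&1&X^{1/2}&X^{2/3}&X^{3/4}\\
\ka_j&X^{17/120}&X^{17/120}&X^{7/120}&X^{1/60}\\
\La_j&X^{1/2}&X^{1/6}&X^{1/12}&X^{1/30}
\end{array}
\]
With the convention $U_5=B_0$, they satisfy
\begin{equation}\label{rel}
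\ka_j^2U_j=B_0\quad(j=2,3,4),\qquad \ka_2\ka_3\ka_4B_0=X,\qquad
\La_j=U_{j+1}/U_j .
\end{equation}

For $j\le4$ we have $x_j\asymp X^{1/j}$ and $dx/dx_j\asymp U_j$. Put
\[
\om_j=w_j(x_j)=\rho\log x_j,\qquad u_j=w_j'(x_j)\asymp U_j,\qquad
e_j=\frac1{j\om_j},
\]
and $\om=(\om_1,\dots,\om_4)$. Let $v=1/\log x$ and $l=\log j$. The number
$z=j\om_j/x=j\log x_j/\log x$ tends to $1$, and taking logarithms in
$w_j(x_j)=xz/j$ gives $z=1-lv+v\log z+O(X^{-1/j})$. Hence
\begin{equation}\label{fj}
j\om_j/x=f_j(v)+O(X^{-1/j}),
\end{equation}
where $f_j$ is the solution of $f=1-lv+v\log f$ which is analytic at $v=0$:
\begin{equation}\label{series}
f_j(v)=1-lv-lv^2-\Big(l+\frac{l^2}2\Big)v^3
-\Big(l+\frac{3l^2}2+\frac{l^3}3\Big)v^4-\cdots .
\end{equation}
In particular,
\begin{equation}\label{ej}
xe_j=1+v\log j+O(v^2).
\end{equation}

\section{Three lemmas}\label{lemmas}

Fix $\theta$ with $1/15<\theta<1/14$. Under GRH, any $0<\theta<1/14$ is allowed.
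For $j\le4$ put $h_j=\lfloor X^{\theta/j}\rfloor$ and $D_j=\lfloor L^8h_j\rfloor$.

\begin{definition}
An integer $t$ is \emph{$j$-good} if, for each modulus $\delta\le L^2$, every
reduced class modulo $\delta$ contains at least $h_j/(\delta L^{3/2})$ primes of
$(t,t+h_j]$.
\end{definition}

\begin{lem}\label{good}
For every fixed $A'$, all but $O(X^{1/j}L^{-A'})$ positive integers
$t\le3X^{1/j}$ are $j$-good.
\end{lem}

\begin{proof}
Koukoulopoulos \cite[Theorem 1.3]{Kou} proves the following. Let $h\le Y$ and
$1\le Q^2\le h/Y^{1/15+\eta}$. Then all but $O(QY/\log^{A''}Y)$ pairs
$(\delta,t)$ with $\delta\le Q$ and $t\le Y$ satisfy
\[
\sum_{t<p\le t+h,\ p\equiv a\ (\delta)}\log p\ge c(\eta)\,h/\varphi(\delta)
\qquad\text{whenever }(a,\delta)=1 .
\]
Here $\eta>0$ and $A''$ are arbitrary, and $c(\eta)>0$. Under GRH, his Theorem
1.1 gives the same with $Y^\eta$ in place of $Y^{1/15+\eta}$. Take
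$Y=3X^{1/j}$, $h=h_j$ and $Q=\lfloor L^2\rfloor$.
\end{proof}

\begin{lem}\label{spacing}
Let $j\le4$, and let $K$ be an integer depending on $X$, with
$\ka_j\le K=\tO(\ka_j)$. For all but $O(XL^{-A-2})$ values of $x$, each of the
intervals $(x_j-KL^{3/2},x_j]$ and $(x_j,x_j+KL^{3/2}]$ contains more than $K$
primes.
\end{lem}

\begin{proof}
By Jia's theorem \cite{Jia}, for small $\eta>0$ and any $A'$, the interval
$[t,t+t^{1/20+\eta}]$ contains $\gg t^{1/20+\eta}/\log t$ primes for all but
$O(Y/\log^{A'}Y)$ integers $t\in[Y,2Y]$. Since $K\ge X^{1/(15j)}$, these
intervals are much shorter than ours. So if fewer than half of the integers in
one of our intervals are exceptional, averaging shows that it contains
$\gg KL^{1/2}$ primes. The contrary case occurs for $O(X^{1/j}L^{-A'})$ values of
$\lfloor x_j\rfloor$, and each of them comes from $O(U_j)$ values of $x$.
\end{proof}

Consider the lattice
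\[
\Gamma_x=\Big\{\Big(\frac{k\cdot\om}{B_0},\frac{k_2}{\ka_2},\frac{k_3}{\ka_3},
\frac{k_4}{\ka_4}\Big):k\in\Z^4\Big\},
\]
with the supremum norm. By \eqref{rel}, its covolume is $x/X\in[1,2)$.

\begin{lem}\label{lattice}
Let $C_0=4A+16$. For all but $O(XL^{-A-2})$ values of $x$:
\begin{enumerate}
\item every non-zero vector of $\Gamma_x$ has norm at least $L^{-C_0}$;
\item every non-zero vector of norm at most $X^{1/1000}$ has
$|k_2|\ge\ka_2X^{-1/100}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{series} and Vandermonde's determinant, the derivatives of orders
$1,3,4$ of $(f_2/2,f_3/3,f_4/4)$ at $v=0$ span $\mathbb R^3$. Kleinbock and
Margulis \cite[Proposition 2.3]{KM} then provide an interval $I$ centred at $0$
with the following property. For all $t_2,t_3,t_4\ge0$ and $\xi>0$, the set of
$v\in I$ for which some $k\in\Z^4\setminus\{0\}$ satisfies
\[
e^{t_2+t_3+t_4}\Big|k_1+\sum_{j=2}^4k_jf_j(v)/j\Big|\le\xi,\qquad
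e^{-t_j}|k_j|\le\xi\quad(j=2,3,4)
\]
has measure $O(\xi^{1/4})$.

If 1.\ or 2.\ fails, there is $k\ne0$ with $|k\cdot\om|\le\tau x$ and
$|k_j|\le T_j$ for $j=2,3,4$, where $(\tau X/B_0,T_2/\ka_2,T_3/\ka_3,T_4/\ka_4)$
is respectively
\[
(L^{-C_0},L^{-C_0},L^{-C_0},L^{-C_0})\quad\text{or}\quad
(X^{1/1000},X^{-1/100},X^{1/1000},X^{1/1000}).
\]
In both cases $\sum T_jX^{-1/j}=o(\tau)$. So \eqref{fj} gives
$|k_1+\sum k_jf_j(v)/j|\le2\tau$ for all $v$ between $1/\log(x+1)$ and
$1/\log x$, an interval of length $\asymp1/(XL^2)$. Take
$\xi=(2\tau T_2T_3T_4)^{1/4}$ and $e^{t_j}=T_j/\xi$. The number of such $x$ is
then $\ll XL^2(\tau T_2T_3T_4)^{1/16}$. By \eqref{rel}, the product
$\tau T_2T_3T_4$ is $L^{-4C_0}$ or $X^{-7/1000}$.
\end{proof}

Put $R=L^{3C_0+1}$. Point 1.\ has two consequences. A cube of side $\tO(1)$
contains $\tO(1)$ points of $\Gamma_x$. Also, by Minkowski's second theorem,
every point of $\mathbb R^4$ lies within distance $R$ of $\Gamma_x$.

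\section{The benefit and the count vector}\label{benefit}

\subsection{Count vectors}

The \emph{count vector} of a family is the vector $k\in\Z^4$ with
$k_j=|\cA_j|-\pi(x_j)$. Put
\[
B=3R^2L^2B_0,\qquad K_j=\big\lceil L\ka_j\sqrt{B/B_0}\,\big\rceil,
\]
\[
\cK=\{k\in\Z^4:\ |k_j|\le K_j\ (1\le j\le4),\ |r-k\cdot\om|\le3B\}.
\]
Let $P_j=P_j(k_j)$ be the prime of index $\pi(x_j)+k_j$. We shall need the
conditions
\begin{itemize}
\item[(C1)] $|\beta_j(p)|>B$ for all primes $p$ and all $j\ge5$;
\item[(C2)] $|P_j(k_j)-x_j|\le K_jL^2$ for $j\le4$ and $|k_j|\le K_j$.
\end{itemize}

The \emph{base family} of $k$ consists of the sets $\{p\le P_j\}$ for $j\le4$ and
$\{p\le x_j\}$ for $j\ge5$. Write its weight as $\ell(N_x)+W(k)$ and its product
as $N_xe^{V(k)}$, and let $W_j(k_j)$ be the contribution of level $j$ to $W(k)$.
Comparing with $x_j$ each prime that has been added or removed, we get under (C2)
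\begin{equation}\label{WV}
0\le W(k)-k\cdot\om\ll\sum_j|k_j|\,|P_j-x_j|\,U_j,\qquad \rho V(k)\ge k\cdot\om .
\end{equation}
Each such prime is $x_j(1+O(X^{-1/5}))$, so that
$\log(p/x_j)=e_j(w_j(p)-\om_j)(1+O(X^{-1/5}))$. As $W(k)-k\cdot\om=\tO(B_0)$,
this gives
\begin{equation}\label{Vapprox}
V(k)=\sum_{j\le4}\big(k_j\log x_j+e_j(W_j(k_j)-k_j\om_j)\big)+O(X^{-2/5}).
\end{equation}

For $j\ge2$ the function $w_j(t)/(t\log t)$ is increasing, whence
\begin{equation}\label{beta}
|\beta_j(p)|\ge\rho\log p\;|p-x_j|/x_j .
\end{equation}
Also $\beta_1'\ge1/2$ on $[x/2,\infty)$, while $|\beta_1(p)|\gg X/L$ for
$p\le x/2$. So, for $j\le4$, the inequality $|\beta_j(p)|\le B$ implies
$p\sim x_j$ and $|\beta_j(p)|\gg U_j|p-x_j|$. For $j\ge5$ we have
$x_j\ll X^{1/5}$, and $|\beta_j(p)|\le2B$ implies $|p-x_j|<1/2$.

\begin{prop}\label{local}
Assume (C1), and let $b(n)\le B'$ with $B_0L^{-A-2}\le B'\le B$. Then
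$\cA_j(n)=\{p\le x_j\}$ for $j\ge5$. The count vector $k$ of $g(n)$ satisfies
\[
|k_j|\ll\ka_j\sqrt{B'/B_0}\quad(j=2,3,4),\qquad 0\le r-k\cdot\om\le2B',
\]
and it belongs to $\cK$.
\end{prop}

\begin{proof}
Let $\sum^*$ run over the pairs $(j,p)$ with $p$ in the symmetric difference of
$\cA_j(n)$ and $\{p\le x_j\}$. Then
\[
\textstyle\sum^*|\beta_j(p)|=\ell(g(n))-\ell(N_x)-\rho\log(g(n)/N_x)\le b(n)\le B'.
\]
By (C1) no pair has $j\ge5$. At a level $j\le4$ there are at least $|k_j|$
distinct primes, and their distances to $x_j$ add up to $O(B'/U_j)$. This bounds
$k_j$. Next,
\[
\textstyle r-k\cdot\om=b(n)+\rho\sum^*|\log(p/x_j)|,
\]
and the last term is $O(B'/L)$. Finally $|k_1|\ll L+|k_2|+|k_3|+|k_4|$ by
\eqref{r}, so $k\in\cK$.
\end{proof}

\subsection{Proof of Theorem \ref{thben}}

Call $x$ \emph{ordinary} if it satisfies the conclusions of Lemma \ref{lattice},
those of Lemma \ref{spacing} for $K=\lceil R\ka_j\rceil$ and $K=K_j$ ($j\le4$),
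and (C1) with $2B$ in place of $B$. Only $\tO(X^{1/5})$ pairs $(j,p)$ can violate
the last requirement, and each does so for $O(BL)$ values of $x$. This excludes
$\tO(X^{59/60})$ values. So the pairs $(x,r)$ with $x$ not ordinary are
negligible.

\begin{prop}\label{upper}
If $x$ is ordinary, then $|\cK|=\tO(1)$, and (C1), (C2) hold, as well as
\begin{itemize}
\item[(C3)] some $k\in\cK$ satisfies $W(k)\le r$ and $r-k\cdot\om\le B$.
\end{itemize}
Moreover, for any $x$, (C3) implies $b(n)\le B$.
\end{prop}

\begin{proof}
Only the statements about (C3) need proof. Since every point is within $R$ of
$\Gamma_x$, there is $k$ with
\[
|k_j|\le R\ka_j\quad(j=2,3,4),\qquad |k\cdot\om-r+R^2L^2B_0|\le RB_0 .
\]
As $\om_2\sim x/2$, we also have $|k_1|\le R\ka_1$. Lemma \ref{spacing} and
\eqref{WV} give $W(k)-k\cdot\om\ll R^2L^{3/2}B_0$. Hence $k\in\cK$, $W(k)\le r$
and $r-k\cdot\om\le2B/3$.

Under (C3), the base family of $k$ has weight at most $n$. Therefore
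$b(n)\le r-\rho V(k)\le r-k\cdot\om\le B$.
\end{proof}

This is the upper bound in Theorem \ref{thben}. For the lower bound, fix an
ordinary $x$ and apply Proposition \ref{local} with $B'=B_0L^{-A-2}$. There are
$O(\ka_2\ka_3\ka_4)$ choices for $(k_2,k_3,k_4)$, then $O(L)$ for $k_1$ by
\eqref{r}, then $O(B')$ for $r$. By \eqref{rel}, $b(n)\le B'$ holds for only
$O(XL^{-A-1})$ values of $r$, which is negligible. \hfill$\Box$

\subsection{The best count vector}

Put $\Psi(k)=V(k)-e_4W(k)$ and $\cK^+=\{k\in\cK:W(k)\le r\}$. The count vector of
$g(n)$ will turn out to maximize $\Psi$ on $\cK^+$. We first show that the
maximum is usually attained by a clear margin.

\begin{prop}\label{margin}
Outside a negligible set:
\begin{itemize}
\item[(C4)] $|\Psi(k)-\Psi(k')|>LX^{-1/4}$ for all distinct $k,k'\in\cK$.
\end{itemize}
The same is true with $2L$ in place of $L$.
\end{prop}

\begin{proof}
Fix an ordinary $x$. By Lemma \ref{lattice}, $c=k-k'$ lies in a set of $\tO(1)$
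vectors which does not depend on $r$, and $|c_2|\ge\ka_2X^{-1/100}$. Fix $c$,
$k_3$ and $k_4$.

Put $\psi_j(t)=\log t-e_4w_j(t)$. Then $\Psi(k)-\Psi(k-c)=\sum_j\Phi_j(k_j)$,
where $\Phi_j$ is, up to sign, a sum of $\psi_j$ over $|c_j|$ consecutive primes.
By (C2), $\Phi_1=c_1\psi_1(x)+\tO(\ka_1^2/X)$, which is constant up to
$o(X^{-1/4})$. Next,
\[
\Phi_2(k_2+1)-\Phi_2(k_2)=\psi_2(P_2(k_2+1))-\psi_2(P_2(k_2+1-c_2)).
\]
In the range given by (C2), \eqref{ej} shows that
$-\psi_2'\sim u_2(e_4-e_2)\asymp X^{-1/2}/L$. So $\Phi_2$ is monotone, with steps
$\gg|c_2|X^{-1/2}/L$.

Consequently $|\Psi(k)-\Psi(k-c)|\le2LX^{-1/4}$ is possible for only
$\tO(1+X^{1/4}/|c_2|)=O(\ka_2X^{-1/50})$ values of $k_2$. There are then $O(L)$
choices for $k_1$ and $O(B)$ for $r$. Summing over $c,k_3,k_4$ and using
\eqref{rel}, we find $\tO(X^{49/50})$ values of $r$.
\end{proof}

\section{Exchanges at one level}\label{level}

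\subsection{Definitions}

In this section $j\le4$ is fixed, $h=h_j$, $D=D_j$, and $P$ is a prime with
$|P-x_j|\le K_jL^2$.

A \emph{$P$-set} is a set $\cA$ of $\pi(P)$ primes. It arises from $\{p\le P\}$
by adding some primes and removing equally many; these are its \emph{exchanged}
primes. Summing over them, we put
\[
s(\cA)=\sum|p-P|,\qquad w(\cA)=\sum|w_j(p)-w_j(P)|,\qquad
\la(\cA)=\sum|\log(p/P)| .
\]
These are the increases in the sum of the primes, in the weight, and in the
logarithm of the product. We call $s(\cA)$ the \emph{shift}.

Since $w_j(t)/t$ is non-decreasing, $s(\cA)\ll w(\cA)/U_j$. Suppose that
$s(\cA)=\tO(B_0/U_j)$, as will always be the case. Then every exchanged prime is
$x_j(1+O(X^{-1/5}))$. So the shift is even, and
\begin{equation}\label{lin}
w(\cA)=u_js(\cA)(1+O(X^{-1/5})),\qquad \la(\cA)=e_jw(\cA)(1+O(X^{-1/5})).
\end{equation}

\begin{definition}
If $q$ is the least prime removed, the \emph{defect} of $\cA$ is $s(\cA)-(P-q)$.
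The pair $(P,s)$ is \emph{regular} if $s\ge10D$ and some $P$-set of shift $s$ has
defect at most $D$. A $P$-set $\cA$ is \emph{efficient} if no $P$-set $\cA'$ of
the same shift has $w(\cA')\le w(\cA)$ and $\la(\cA')>\la(\cA)$.
\end{definition}

By unique factorization, distinct efficient sets of the same shift have distinct
weights. In the rest of this section, $s$ is even and $s=\tO(\La_j)$.

\subsection{Regular pairs}

\begin{lem}\label{gadget}
Suppose that $P-h$ and $P$ are $j$-good. There is an integer $d_0\in[0,D]$,
depending only on $X$, $j$ and $P$, such that $(P,s)$ is regular whenever
$s\ge10D$ and $P-s+d_0$ is $j$-good.
\end{lem}

\begin{proof}
The interval $J=(P,P+h]$ contains at least $hL^{-3/2}$ primes, and at most
$hL^{-2}$ of the gaps between them exceed $L^2$. So some even $\delta\le L^2$
occurs as a gap at least $hL^{-4}$ times. We shall select $O(L^7)$ disjoint pairs
$(p,p')$ of primes of $J$. Throughout the selection, each reduced class modulo
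$\delta$ keeps at least $hL^{-4}$ unused primes of $J$.

Begin with $\lceil L^5\rceil$ pairs having $p'-p=\delta$. Suppose that the subset
sums of the differences chosen so far are all the multiples of $\delta$ from $0$
to $z$, and put $z'=\min(z,h)$. Some subinterval of $J$ of length at most $z'$
contains at least $z'/(2L^4)$ unused primes $\equiv1\pmod\delta$. The two extreme
ones differ by a multiple of $\delta$ lying between $z'L^{-5}$ and $z'$. Adding
this pair preserves the property, and increases $z$ by the difference. After
$O(L^7)$ steps we have $z\ge3L^2h$.

Finally add $\delta/2$ pairs with $p\equiv-1$ and $p'\equiv1\pmod\delta$. Their
subset sums cover the even classes modulo $\delta$, and are at most $L^2h/2$ in
absolute value. Hence every even number in $[L^2h,2L^2h]$ is a subset sum of all
the differences $p'-p$.

Let $t$ be the number of pairs. Fix $t-1$ primes in $(P-h,P]$, and choose one
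prime from each pair. Let $d$ be the sum of the distances from these $2t-1$
primes to $P$. As the choice varies, $d$ takes every even value in some interval
$(d_0,d_0+h]$, with $0\le d_0\ll L^7h$.

Now take a prime $q\in(P-s+d_0,P-s+d_0+h]$, and make the choice for which
$d=q-P+s$. Add the $t$ chosen primes, and remove $q$ and the $t-1$ fixed primes.
The resulting $P$-set has shift $s$ and defect $d\le D$.
\end{proof}

\subsection{The efficient sets}

\begin{lem}\label{hole}
If $(P,s)$ is regular, every efficient set of shift $s$ has defect at most $3D$.
\end{lem}

\begin{proof}
Let $\cA$ and $\cA'$ have shift $s$, and defects $>3D$ and $\le D$ respectively.
Let $f=-\log$, or $f=w_j$ if $j\ge2$. It suffices to show that
$\sum_{\cA}f>\sum_{\cA'}f$, since for $j=1$ the two weights are equal.

On $[P-s,P+s]$ we have $f''\sim c$, where $c=f''(P)>0$. Put
$F(t)=f(P+t)-f(P)-f'(P)t$. This function is convex and non-negative, and
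$F(0)=0$. Up to a term depending only on $P$ and $s$, the sum of $f$ over a
$P$-set is
\[
\sum_{p\text{ added}}F(p-P)-\sum_{p\text{ removed}}F(p-P).
\]
For $\cA'$ this is at most $F(D)-F(D-s)$. For $\cA$, the distances from the
removed primes to $P$ are at most $s-3D$, and their sum is at most $s$. By
convexity, the expression is then at least $-F(3D-s)-F(-3D)$. The difference is
therefore at least
\[
(c+o(c))\,2D(s-2D)-(c+o(c))\,5D^2,
\]
which is positive because $s\ge10D$.
\end{proof}

\begin{lem}\label{dp}
In time $\tO(X^{3\theta})$ one can decide whether $(P,s)$ is regular and, if it
is, list the efficient sets of shift $s$.
\end{lem}

\begin{proof}
We may assume $s\ge10D$. Find the primes with $|p-P|\le3D$, using \cite{AKS}.
Give them the sign $+$ if $p>P$, and $-$ otherwise. The \emph{state} of a subset
of these primes is the vector $(\sum\pm(p-P)^t)_{0\le t\le j}$. Its coordinate of
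index $1$ is $d=\sum|p-P|$, and we only consider subsets with $d\le3D$. These
have $O(\sqrt D)$ elements, so there are $O(D^{1/2+j(j+1)/2})$ states.

Introduce the primes one at a time, keeping for each state the subset with the
largest value of $\prod p^{\pm1}$. These fractions have $\tO(\sqrt D)$ digits. So
the cost is $\tO(D^{2+j(j+1)/2})$, which is $\tO(X^{3\theta})$ because
$2+j(j+1)/2\le3j$ for $1\le j\le4$.

A $P$-set of shift $s$ and defect $d\le3D$ corresponds to such a subset, with
signed cardinality $1$, for which $q=P-s+d$ is prime. This decides regularity.
The state determines $q$ and the weight. By Lemma \ref{hole}, all the efficient
sets have thus been kept, and sorting by weight identifies them.
\end{proof}

Define the \emph{score} of $\cA$ by $\sigma(\cA)=\la(\cA)-w(\cA)/x$.

\begin{lem}\label{rigid}
Let $2\le j\le4$. Let $\De w,\De\la,\De\sigma$ be the differences between the
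values of $w,\la,\sigma$ on two $P$-sets $\cA,\cA'$ of shift $s$. Then
\begin{enumerate}
\item $\De w=\tO(X^{7/20})$ if both sets are efficient;
\item $\De w=\tO(1+X|\De\sigma|)$ in all cases.
\end{enumerate}
\end{lem}

\begin{proof}
The integers $\De_t=\sum_\cA(p-P)^t-\sum_{\cA'}(p-P)^t$ satisfy $\De_0=\De_1=0$
and $|\De_t|\le2s^t$. By Taylor's formula,
\[
\De w=\sum_{t=2}^j\frac{w_j^{(t)}(P)}{t!}\De_t,\qquad
\De\la=\sum_{t\ge2}\frac{(-1)^{t-1}}{tP^t}\De_t .
\]
The values of $\La_j$ give $s^{j+1}=\tO(P)$ and $s^j\ll PX^{-1/13}$.

We may assume $\De w\ne0$. Let $t\le j$ be the least index with $\De_t\ne0$. In
both sums, the ratio of the later terms to the term of index $t$ is
$O(s^{t+1}/(P|\De_t|))$. This is $O(L^{-2})$, unless $t=j$ and $\De_j=\tO(1)$. In
that case $\De w=\De_j$ and there is nothing to prove. Otherwise, by \eqref{ej},
\[
\frac{x\,\De\la}{\De w}=(-1)^{t-1}\binom{j-1}{t-1}^{-1}
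\big(1+v\log j+O(v^2)\big).
\]
This ratio is negative for even $t$. It is close to $1/3$ for $(j,t)=(4,3)$, and
equal to $1+v\log3+O(v^2)$ for $(j,t)=(3,3)$. So it always differs from $1$ by
$\gg1/L$, which gives 2.

If both sets are efficient, the ratio cannot be negative. Then $t=3$, and
$\De w\ll P^{j-3}s^3=\tO(X^{7/20})$.
\end{proof}

\section{The algorithm}\label{algo}

\subsection{The four steps}

Put $Z_2=Z_3=Z_4=L^2$ and $Z_1=L^{C_1}$, where the constant $C_1$ is fixed in the
proof of Proposition \ref{correct}. If $n$ is below a suitable constant, or if
one of the checks below fails, we run the basic algorithm instead.

\begin{enumerate}
\item Find $x$ and $r$ by binary search.

\item List $\cK$ and check (C1)--(C4). Let $k$ maximize $\Psi$ on $\cK^+$, and put
$P_j=P_j(k_j)$.

\item Build a tree whose nodes have a \emph{level} and a \emph{budget}. The root
has level $4$ and budget $m_4=r-W(k)$. A node of level $j\ge1$ and budget
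$m\ge-X^{2/5}$ has one child for each even $s$ with
\begin{equation}\label{child}
|s-m/u_j|\le Z_j .
\end{equation}
Other nodes have no children. For each such $s$, check that $(P_j,s)$ is regular
and list its efficient sets. Among them choose a \emph{reference set}, whose
score is within $1/X$ of the largest score of a $P_j$-set of shift $s$, by a rule
depending only on $x,j,P_j,s$. The child has level $j-1$. Its budget is $m$ minus
the weight $w$ of the reference set.

\item For each branch $(s_4,s_3,s_2,s_1)$ reaching level $0$, form all the
families of the following kind. For $j\ge5$, $\cA_j=\{p\le x_j\}$. For $j\le4$,
$\cA_j$ is an efficient $P_j$-set of shift $s_j$ whose weight is within $Z_1$ of
that of the reference set. Among all these families of weight at most $n$, return
one with the largest product.
\end{enumerate}

The largest score is attained by an efficient set, so reference sets exist. By
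\eqref{WV} we have $0\le m_4\le3B$. By \eqref{lin} and induction, the shifts at
level $j$ are $\tO(\La_j)$, and for $j\ge2$ the budgets at level $j-1$ are
$O(L^2U_j)$. So Section \ref{level} applies throughout the tree.

\subsection{The output is $g(n)$}

\begin{prop}\label{correct}
If all the checks succeed, step 4 returns $(\cA_j(n))_j$. Moreover
$n-\ell(g(n))\in\{0,1\}$.
\end{prop}

\begin{proof}
Write $\cA_j=\cA_j(n)$. The families of step 4 are nested, so it is enough to
show that $(\cA_j)_j$ is one of them.

\smallskip\noindent\emph{The count vector.}
By Propositions \ref{upper} and \ref{local}, $\cA_j=\{p\le x_j\}$ for $j\ge5$, and
the count vector $k'$ of $g(n)$ lies in $\cK$. For $j\le4$, $\cA_j$ is a
$P_j(k'_j)$-set, and $\sum_jw(\cA_j)\le r-W(k')\le3B$. In particular
$k'\in\cK^+$. As $e_4$ is the largest of the $e_j$, \eqref{lin} gives
\[
\log(g(n)/N_x)\le\Psi(k')+e_4r+O(X^{-2/5}).
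\]
On the other hand, an even $s\in[m_4/u_4-3,\,m_4/u_4-1]$ labels a child of the
root, so there is a $P_4$-set of shift $s$. Put it in the base family of $k$. By
\eqref{lin} the weight remains at most $n$, and we get
\[
\log(g(n)/N_x)\ge\Psi(k)+e_4r-O(X^{-1/4}).
\]
Now (C4) forces $k'=k$. Since $g(n)$ is maximal, each $\cA_j$ with $j\le4$ is an
efficient $P_j$-set. Let $s_j$ be its shift, and put
\[
m_j'=m_4-\sum_{j<i\le4}w(\cA_i)\ \ge\ \sum_{i\le j}w(\cA_i).
\]

\smallskip\noindent\emph{Levels $4,3,2$.}
We show by descending induction on $j\ge1$ that $s_4,\dots,s_{j+1}$ lead to a
node of level $j$ whose budget is $m_j=m_j'+\tO(X^{7/20})$. Such a node has
children, because $m_j'\ge0$. The case $j=4$ is trivial.

Suppose that the claim holds for some $j\ge2$. Then $m_j-m_j'=o(u_j)$. Also
$m_j'=\tO(X^{1/6}u_j)$, so the relative errors in \eqref{lin} amount to $o(u_j)$
in weight and $o(e_ju_j)$ in $\la$. An even $s\in[m_j'/u_j-3,\,m_j'/u_j-1]$
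satisfies \eqref{child}. Replace $\cA_j$ by a $P_j$-set of shift $s$, and replace
$\cA_i$ by $\{p\le P_i\}$ for $i<j$. The weight remains at most $n$, so the
product does not increase. Thus
\[
e_j(m_j'-4u_j)\le\sum_{i\le j}\la(\cA_i)
\le e_jw(\cA_j)+e_{j-1}m'_{j-1}+o(e_ju_j).
\]
Since $w(\cA_j)=m_j'-m'_{j-1}$, we get $(e_j-e_{j-1})m'_{j-1}\le5e_ju_j$. By
\eqref{ej}, this gives $m'_{j-1}\ll Lu_j$. Hence $s_j=m_j/u_j+O(L)$, and $s_j$
labels a child. Let $\cA_j^*$ be its reference set. By point 1.\ of Lemma
\ref{rigid}, $w(\cA_j)-w(\cA_j^*)=\tO(X^{7/20})$. This completes the induction.

\smallskip\noindent\emph{The weights.}
We have $m_1,m_1'\ll L^2\sqrt X$. A $P_1$-set of shift $s\ll L^2\sqrt X$ has
$w=s$ and $\la=s/x+\tO(1/X)$. The even number in $\{m_1-1,m_1\}$ labels a child.
Take a $P_1$-set with this shift, together with $\cA_2^*,\cA_3^*,\cA_4^*$. The
resulting family has weight at most $n$, and its total $\la$ is
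\[
m_4/x+\sum_{j=2}^4\sigma(\cA_j^*)+\tO(1/X).
\]
The total $\la$ of $(\cA_j)_j$ is at least this, and it is at most
$m_4/x+\sum_{j=2}^4\sigma(\cA_j)+\tO(1/X)$. Each difference
$\sigma(\cA_j^*)-\sigma(\cA_j)$ is at least $-1/X$, so each is $\tO(1/X)$. By
point 2.\ of Lemma \ref{rigid},
\[
\sum_{j=2}^4|w(\cA_j)-w(\cA_j^*)|=\tO(1).
\]
No bound so far depends on $C_1$. We fix $C_1$ so that this sum is at most
$Z_1-2$. Then the weights of $\cA_2,\cA_3,\cA_4$ are as required in step 4, and
$|m_1-m_1'|\le Z_1-2$.

\smallskip\noindent\emph{Level $1$.}
Let $s$ be the even number in $\{m_1'-1,m_1'\}$. It labels a child, and
$s_1\le s$. Write $P=P_1$ and $\phi(t)=-\log(1-t/P)$. By regularity, some $P$-set
of shift $s$ has defect $d\le D_1$. For this set,
\[
\la\ge\phi(s-d)+\frac d{P+D_1}\ge\phi(s)-\frac d{P-s}+\frac d{P+D_1}
=\phi(s)-o(1/X).
\]
It may be substituted for $\cA_1$, so $\la(\cA_1)\ge\phi(s)-o(1/X)$. But $\phi$ is
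superadditive and $\log(1+t/P)\le\phi(t)$, so $\la(\cA_1)\le\phi(s_1)$. As
$\phi(s-2)\le\phi(s)-2/P$, we conclude that $s_1=s$.

Therefore $(\cA_j)_j$ is formed in step 4, and
$n-\ell(g(n))=m_1'-s\in\{0,1\}$.
\end{proof}

This proof uses nothing about the primes beyond what the algorithm has checked.
So the output is correct for every $0<\theta<1/14$, with or without GRH.

\section{The running time}\label{time}

\subsection{The checks almost always succeed}

Conditions (C1)--(C4) are settled by Propositions \ref{upper} and \ref{margin}.
For step 3, let $A'$ be a large constant. Call a pair $(P,s)$ of level $j$
\emph{favourable} if $s\ge\La_jL^{-A'}$ and the three integers $P-h_j$, $P$ and
$P-s+d_0$ are $j$-good. By Lemma \ref{gadget}, favourable pairs are regular.

\begin{prop}\label{fav}
If $A'$ is large enough then, outside a negligible set, all the pairs met in step
3 are favourable.
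\end{prop}

\begin{proof}
In this proof the exponents implied by $\tO$ do not depend on $A'$. The shifts
met at level $j$ lie between $-X^{2/5}/u_j-Z_j$ and $\tO(\La_j)$. So, by Lemma
\ref{good}, the number of unfavourable pairs which can be met at level $j$ is
\begin{equation}\label{nbad}
\tO(X^{1/j}\La_jL^{-A'}).
\end{equation}

Fix a pair $(P,s)$. We count the $(x,r)$ for which the algorithm meets it at level
$j$.
\begin{itemize}
\item By (C2), $|x_j-P|\le K_jL^2$. This leaves $\tO(U_j\ka_j)$ values of $x$, and
each of them determines $k_j$.
\item We have $|k_i|\le K_i$ for all $i$, and $k\cdot\om\ll XL$. The second
condition leaves $O(L)$ values for $k_1$, or for $k_2$, once the other
coordinates are known. So there are $\tO(\ka_2\ka_3\ka_4/\ka_j)$ choices for $k$.
\item There are $\tO(\prod_{j<i\le4}\La_i)=\tO(B_0/U_{j+1})$ choices for the
shifts $s_i$ with $i>j$. They determine their reference sets, independently of
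$r$.
\item The budget at level $j$ is now $r$ minus a known number. So \eqref{child}
leaves $\tO(U_j)$ values of $r$.
\end{itemize}
By \eqref{rel}, the product of these numbers is $\tO(XU_j/\La_j)$. Multiplying by
\eqref{nbad}, and using $X^{1/j}U_j=X$, we obtain $\tO(X^2L^{-A'})$ pairs
$(x,r)$.
\end{proof}

\subsection{Proof of Theorem \ref{thalgo}}

Assume that $x$ is ordinary and that $(x,r)$ avoids the exceptional sets of
Propositions \ref{margin} and \ref{fav}.

Step 1 evaluates $\ell(N_y)$ for $O(L)$ integers $y\ll X$. Each evaluation needs
$O(L)$ sums $S_i$, at the integer parts of the thresholds attached to $y$. These
integer parts are found from the signs of $w_j(t)\log y-y\log t$ for integers
$t$. By \cite{BW}, such a form is either zero or at least $\exp(-O(L^3))$ in
absolute value. So its sign is found in time $\tO(1)$.

For the other real numbers, $O(L)$ digits suffice. Indeed (C1)--(C4) have been
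established with a constant factor to spare, so a doubtful check may be treated
as a failure. Borderline cases in the definitions of $\cK$ and of the tree may be
decided either way without affecting the proofs.

In step 2, by \eqref{beta}, (C1) only involves the integers nearest to $O(L)$ of
the $x_j$. The primes $P_j(k_j)$ are found by binary search on $S_0$. The numbers
$W_j(k_j)$ are combinations of $O(1)$ sums $S_i$, and \eqref{Vapprox} gives $\Psi$
accurately enough. To list $\cK$, reduce a basis of a rational approximation to
$\Gamma_x$ \cite{LLL}. By point 1.\ of Lemma \ref{lattice}, the matrix of the
reduced basis and its inverse have entries $\tO(1)$. So only $\tO(1)$ vectors need
to be tried.

The tree has $\tO(1)$ nodes, and each costs $\tO(X^{3\theta})$ by Lemma \ref{dp}.
Step 4 compares $\tO(1)$ families with the same base family. This means comparing
fractions with $\tO(\sqrt{D_1})$ digits, which is done exactly. Writing the
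compact form takes $\tO(D_1)$ operations and $\tO(1)$ values of $S_0$.

The total is $\tO(1)$ sums $S_i$ and $\tO(n^{3\theta/2})$ further operations. Take
$\theta=1/15+\eps/2$, or $\theta=\eps/2$ under GRH. \hfill$\Box$

\subsection{Proof of Theorem \ref{thshape}}

Keep the same assumptions. Point 1.\ is in Proposition \ref{local}. For $j\le4$,
$\cA_j(n)$ is an efficient $P_j$-set, and its shift satisfies
$\La_jL^{-A'}\le s_j=\tO(\La_j)$. By Lemma \ref{hole},
\[
P_j<y_j\le P_j+3D_j,\qquad \mu_j=P_j-s_j+O(D_j),\qquad \mu_j'\ge P_j-3D_j .
\]
Only $O(\sqrt{D_j})$ primes have been added, whereas $(P_j,P_j+h_j]$ contains at
least $h_jL^{-3/2}$ primes. Hence $\mu_j'\le P_j+h_j$. It remains to recall that
$X\asymp\sqrt{n\log n}$. \hfill$\Box$

\medskip
Together with (C2) and Proposition \ref{correct}, this also shows that, for almost
all $n$,
\begin{equation}\label{forconv}
y_1-x(n)=\tO(X^{17/120})=o(X^{1/7}),\qquad n-\ell(g(n))\in\{0,1\}.
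\end{equation}

\section{From $g(n)$ to the sum of the primes}\label{conv}

We prove Theorem \ref{thconv}. Let $X\le y<2X$, and put
$T=\ell(N_{3X})\asymp X^2/L$. Call $n\le T$ \emph{bad} if \eqref{forconv} fails, or
if the given algorithm does not answer correctly in time $O(n^a)$ at $n$ or at
$n-1$. There are $O(X^2L^{-A-1})$ bad integers.

Call $n_0\le T$ \emph{safe} if, in every subinterval of $[1,T]$ containing $n_0$,
the proportion of bad integers is at most $L^{-2}$. By the Hardy--Littlewood
maximal inequality, $O(X^2L^{1-A})$ integers are not safe.

For a prime $p\asymp X$, at least $p$ integers $n$ have $x(n)=p-1$. So all but
$O(XL^{1-A})$ primes $p\in[X,3X]$ are of the form $x(n_0)+1$ with $n_0$ safe. If
$y$ is $1$-good, then $(y,y+h_1]$ contains at least $h_1L^{-3/2}$ primes, and each
prime lies in at most $h_1$ such intervals. By Lemma \ref{good}, for all but
$O(XL^{3-A})$ values of $y$ there is therefore a safe $n_0$ with
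$|x(n_0)-y|\le X^{1/7}$.

For such a $y$, start from the interval $[1,T]$. Pick $n$ at random in the middle
third of the current interval, and compute the compact form of $g(n)$, with a time
limit $O(T^a)$. Stop if $|y_1-y|\le2X^{1/7}$. Otherwise, provided that $n$ is not
bad, \eqref{forconv} shows that $n-n_0$ has the sign of $y_1-y$. Keep the part of
the interval on the side of $n$ which contains $n_0$.

Each choice is bad with probability $O(L^{-2})$. So, with probability $1-O(1/L)$,
the search stops after $O(L)$ rounds at an integer $n$ which is not bad.

We then have $\ell(g(n))=n$ if $g(n)\ne g(n-1)$. Otherwise $\ell(g(n))=n-1$, by
\eqref{forconv}. The compact form expresses $\ell(g(n))$ as
\[
S_1(y_1)+\sum_{j\ge2}\big(S_j(y_j)-S_{j-1}(y_j)\big)
\]
minus the weights of the omitted primes. Since $y_j\ll X^{1/j}$, the terms with
$j\ge2$ cost $\tO(X^{1/4})$, by \cite{HKM} for $j\le3$ and by a sieve for $j\ge4$.
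This yields $S_1(y_1)$. Testing the $O(X^{1/7})$ integers between $y_1$ and $y$
for primality then yields $S_1(y)$. \hfill$\Box$

\section{Open problems}\label{open}

\subsection{Every $n$}

Does Corollary \ref{cor} hold without exceptions? Two obstacles stand in the way.
One is the lack of information on primes in \emph{all} short intervals. The other
is Diophantine. We cannot exclude that, for special $x$, the numbers
$\log x_j/\log x$ are simultaneously very close to fractions with a small
denominator. For this reason we do not know whether $b(n)\ll n^{1/2-c}$ for some
$c>0$ and all $n$.

\subsection{A limit law for the benefit}

Does $b(n)/n^{47/120}$, multiplied by a suitable power of $\log n$, have a
limiting distribution? Section \ref{benefit} suggests that it does, and that the
law can be described by a random affine lattice of dimension $4$.

\end{document}
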